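\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
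\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Stability conditions on fibred K\"ahler manifolds]{Stability conditions on K\"ahler manifolds fibred in projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bridgeland stability conditions, K\"ahler manifolds, Tate--Shafarevich twists}
\subjclass[2020]{14F08, 32J27, 32G05}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with a meromorphic map onto a projective variety whose general fibre is Moishezon. We show that the derived category of $X$ carries Bridgeland stability conditions. In particular, they exist on every compact K\"ahler manifold of algebraic codimension one and on every hyperk\"ahler manifold with a Lagrangian fibration. The proof deforms $X$ to a projective manifold in such a way that the derived category changes only at countably many parameters. It uses the Fourier--Mukai transform for compactified Jacobians, a weight argument, and Langton's method.
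\end{abstract}

\maketitle

\section{Introduction}

Stability conditions were defined by Bridgeland \cite{Bri07} as a mathematical form of the $\Pi$-stability of Douglas \cite{Dou02}. In physics they are attached to a K\"ahler class, so the natural setting for the existence problem is that of compact K\"ahler manifolds. The projective case is now solved. Liu \cite{Liu21} constructed stability conditions on the product of a curve with a variety that already has one, and Li \cite{Li26} deduced from this that they exist on every projective manifold (see also \cite{LLL26} and \cite{Che26}). These constructions need an embedding in projective space. The standard non-projective examples are generic K3 surfaces \cite{HMS08} and generic complex tori \cite{Mei12}, which have no proper subvarieties except points. In this paper, we solve the problem for all compact K\"ahler manifolds that are fibred, up to bimeromorphic maps, in projective varieties over a projective variety.

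Let $D(X)$ be the derived category of bounded complexes of $\cO_X$-modules with coherent cohomology.

\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler manifold. Assume that there is a dominant meromorphic map from $X$ to a projective variety whose general fibre is Moishezon. Then $D(X)$ carries a stability condition for which all skyscraper sheaves are stable of the same phase. It satisfies the support property with respect to a class that is determined by the Chern character.
\end{theorem}

There is no assumption on the dimension or on the singular fibres, and $X$ need not be general in its deformation space. Two cases deserve a separate statement.

\begin{corollary}\label{maincor}
Stability conditions exist on
\begin{enumerate}
\item[(a)] every compact K\"ahler manifold $X$ of algebraic dimension at least $\dim X-1$;
\item[(b)] every irreducible hyperk\"ahler manifold with a Lagrangian fibration over a projective variety.
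\end{enumerate}
\end{corollary}

Indeed, in (a) the fibres of the algebraic reduction are points or curves, and in (b) the smooth fibres are projective \cite[Proposition 2.1]{Cam06}. The very general Lagrangian fibred hyperk\"ahler manifold is not projective.

We deduce Theorem \ref{main} from Li's theorem through the following comparison, which is the main work of the paper.

\begin{theorem}\label{comparison}
Let $X$ be as in Theorem \ref{main}. There are a smooth proper family $\cX\to\Delta=\{|t|<2\}$ and an exact functor $\Theta\colon D(X)\to D(\cX)$ such that:
\begin{enumerate}
\item[(a)] $X_1=X$, and $X_0$ is projective;
\item[(b)] the restriction $\Theta_t\colon D(X)\to D(X_t)$ is the identity for $t=1$, and is an equivalence for all $t$ outside a countable set.
\end{enumerate}
Moreover, every stability condition on $D(X_0)$ with central charge $Z$ induces one on $D(X)$ with central charge $Z\circ\Theta_0$.
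\end{theorem}

The proof has three ingredients. The first is a reduction to twisted Jacobians: a generically finite cover of $X$ is projective over a space obtained by regluing a compactified Jacobian fibration along translations. The family $\cX$ comes from varying the gluing. Deformations of this kind go back to Kodaira. They were used in \cite{CHL19} and \cite{Lin18} to approximate manifolds of algebraic codimension one by projective ones, and the reduction is a variant of Campana's relative Albanese map \cite{Cam85}.

The second ingredient is the new one: all coherent sheaves can be reglued along with the space. Twisting by translations is Fourier--Mukai dual to twisting by a gerbe, as in \cite{Cal02} and \cite{DP08}; we use the transform of Melo, Rapagnetta and Viviani \cite{MRV1,MRV2}. The transform of a coherent sheaf is supported on subvarieties where the gerbe is torsion. This gives the sheaf many local symmetries, and the theory of weights shows that there are enough of them to reglue it. An earlier example of a category of coherent sheaves that is constant in a family is due to Verbitsky \cite{Ver08}, who treats generic K3 surfaces and tori by twistor methods.

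The third ingredient is Langton's method of elementary modifications \cite{Lan75}, applied at the projective fibre. It was adapted to derived categories by Abramovich and Polishchuk \cite{AP06}. Stability conditions on the general fibre of a non-algebraic deformation were used for K3 surfaces in \cite{HMS09}.

We do not settle the existence problem for all compact K\"ahler manifolds. In particular, the method says nothing about manifolds of algebraic dimension zero.

\subsection*{Outline of this paper}
Section \ref{sec:stab} recalls the definitions and shows how a functor as in Theorem \ref{comparison} transports stability conditions. Section \ref{sec:jac} contains the reduction to twisted Jacobians. In Section \ref{sec:twist} we reglue coherent sheaves, and in Section \ref{sec:yoneda} we pass from sheaves to complexes. The two theorems are proved in Section \ref{sec:exist}.

\subsection*{Notation and Conventions}
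We work with complex spaces in the Euclidean topology, and use GAGA without comment. Manifolds are connected and varieties are irreducible. Functors between derived categories are derived. For a mixed Hodge structure $H$, we write $I^{0,2}H\subset H_\C$ for the summand of type $(0,2)$ in Deligne's bigrading; it is an exact functor of $H$. We freely use \cite{Del71,Del74}, the theorem of the fixed part for K\"ahler families, and equivariant resolution of singularities.

\section{Stability conditions}\label{sec:stab}

In this section, we recall the definition of a stability condition and prove the transport theorem.

\begin{definition}
Let $\mathcal D$ be a triangulated category and $v\colon K_0(\mathcal D)\to N$ a homomorphism to a lattice of finite rank. A stability condition with respect to $v$ consists of a homomorphism $Z\colon N\to\C$ and full additive subcategories $\cP(\phi)$, $\phi\in\R$, such that:
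\begin{enumerate}
\item[(a)] $\cP(\phi+1)=\cP(\phi)[1]$, and $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$;
\item[(b)] every nonzero object has a finite filtration, its HN filtration, with nonzero factors $A_i\in\cP(\phi_i)$ and $\phi_1>\dots>\phi_m$;
\item[(c)] $Z(v(E))\in\R_{>0}\,e^{i\pi\phi}$ for $0\neq E\in\cP(\phi)$;
\item[(d)] (Support property) there is a constant $C$ with $\|v(E)\|\le C|Z(v(E))|$ for all $\phi$ and all $E\in\cP(\phi)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{mass}
The mass of an object is $m(E)=\sum|Z(v(A_i))|$. By the support property, the objects with bounded mass and phases in a bounded interval have only finitely many possible sequences $(\phi_i,v(A_i))$. In particular, there are only finitely many masses below a given bound. For a distinguished triangle $A\to E\to B$ one has $m(E)\le m(A)+m(B)$; see \cite[Proposition 3.3]{Ike21}.
\end{remark}

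Let $\cX\to\Delta$ be a smooth proper family over a disc centred at $0$. A \emph{germ} is an object $\bE$ of the derived category of $\cX$ over some smaller disc, up to shrinking that disc. We write $\bE_t\in D(X_t)$ for its restrictions. Let $\cK$ be the triangulated category obtained from the category of germs by inverting $t$. A \emph{model} of $\bE$ is a germ that is isomorphic to $\bE$ in $\cK$.

\begin{lemma}\label{semicont}
\textup{(a)} Let $\bE$ and $\bF$ be defined over a disc $\Delta'$. Then $\dim\Hom_\cK(\bE,\bF)\le\dim\Hom(\bE_t,\bF_t)$ for every $t\in\Delta'$, with equality outside a closed discrete subset. Here the first dimension is taken over $\C\{t\}[t^{-1}]$.

\textup{(b)} The class $[\bE_0]\in K_0(D(X_0))$ is the same for all models of $\bE$.
\end{lemma}

\begin{proof}
The direct image of $R\sHom(\bE,\bF)$ is a perfect complex on $\Delta'$ and commutes with base change. This gives (a). For (b), take a morphism of germs that is invertible in $\cK$. Its cone is an iterated extension of objects $i_*F$, where $i\colon X_0\to\cX$ is the inclusion, and $[i^*i_*F]=[F]+[F[1]]=0$.
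\end{proof}

\begin{lemma}\label{modify}
Let $\bE$ be a germ and $A\to\bE_0\to B$ a distinguished triangle. Either it is the restriction of a triangle of germs $\bA\to\bE\to\bB$, or there is a model $\bE'$ with a non-split distinguished triangle $B\to\bE'_0\to A$.
\end{lemma}

\begin{proof}
Near $X_0$, choose a smooth trivialization $\cX\cong X_0\times\Delta$ in which the discs $\{x\}\times\Delta$ are holomorphic \cite[Proposition 9.5]{Voi02}. The Dolbeault operators of the fibres then become operators on $A^{0,*}(X_0)$ that depend holomorphically on $t$. Near a compact set, every object of the derived category is represented by a cohesive module, that is, by a graded smooth vector bundle with a flat $\bar\partial$-superconnection \cite{Blo10,BSW23}. We represent $\bE$ in this way. After shrinking the disc, we remove the $d\bar t$-component of the connection by a gauge transformation, found by iterating the Cauchy transform in $t$. We obtain a fixed graded module $V$ over $A^{0,*}(X_0)$ with flat superconnections $D_t$, holomorphic in $t$.

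Represent $A$ by a cohesive module $V_A$, and $A\to\bE_0$ by a closed map $f$. Extend the superconnection of $V_A$ to a holomorphic family $\nabla_t$, not necessarily flat. Add to $V$ the contractible cohesive module
$$V_A\oplus V_A[1],\qquad\begin{pmatrix}\nabla_t&1\\-\nabla_t^2&-\nabla_t\end{pmatrix}.$$
The map $(f,1,0)$ embeds $V_A$ as a direct summand of graded modules, and as a subcomplex for $t=0$. So we may assume that
$$V=V_A\oplus V_B,\qquad D_t=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad c(0)=0.$$

Let $\delta$ be the differential of the elliptic complex $\Hom(V_A,V_B)$ at $t=0$, and let $\delta^*$ be its adjoint for some metrics. Conjugating by a unipotent matrix with lower left entry $u$ replaces $c$ by $c_u=c+du-ua-ubu$. The linearization of $u\mapsto\delta^*c_u$ at $u=0$, $t=0$ is $\delta^*\delta$, which is invertible on the image of $\delta^*$. The implicit function theorem in Sobolev spaces gives a solution $u(t)$ of $\delta^*c_u=0$ in this image, holomorphic in $t$ and with $u(0)=0$. It is smooth by elliptic regularity. Hence we may also assume that $\delta^*c=0$ for all $t$.

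If $c=0$, the triangle extends. Otherwise write $c=t^kc_k+\cdots$ with $c_k\neq0$. Flatness gives $dc+ca=0$, so $\delta c_k=0$. Thus $c_k$ is harmonic, and it defines a nonzero class in $\Hom(A,B[1])$. Replacing $(b,c)$ by $(t^kb,t^{-k}c)$ gives the model $\bE'$.
\end{proof}

We now fix a stability condition $(\cP_0,Z)$ on $D(X_0)$, with respect to $v$.

\begin{prop}\label{langton}
Let $\bE$ be a germ that is nonzero in $\cK$. There is a triangle of germs $\bA\to\bE'\to\bB$ such that $\bE'$ is a model of $\bE$, $m(\bE'_0)\le m(\bE_0)$, and $\bA_0$ is the first HN factor of $\bE'_0$.
\end{prop}

\begin{proof}
Consider the models whose restriction to $X_0$ has mass at most $m(\bE_0)$, and has all its phases between the extreme phases of $\bE_0$. These restrictions are nonzero. By Remark \ref{mass}, we can choose such a model $\bE'$ for which the first HN factor $A$ has minimal phase $\phi$, and minimal mass among those of phase $\phi$. Let $B$ be the cone of $A\to\bE'_0$.

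Suppose that this triangle does not extend. Lemma \ref{modify} gives a model $\bE''$ and a non-split triangle $B\to\bE''_0\to A$. By Remark \ref{mass}, $\bE''$ is one of the models considered above. The phases of $\bE''_0$ are at most $\phi$, so its first HN factor $A'$ has phase $\phi$ and $m(A')\ge m(A)$. Since $\Hom(\cP_0(\phi),B)=0$, the map $A'\to A$ is injective in the abelian category $\cP_0(\phi)$. It is therefore an isomorphism, and the triangle splits. This is a contradiction.
\end{proof}

\begin{theorem}\label{transport}
Let $\Theta\colon\mathcal D\to D(\cX)$ be an exact functor. Assume that $\Theta_{t_k}$ is an equivalence for a sequence $0\neq t_k\to0$. Put
$$\cP(\phi)=\{E\in\mathcal D\mid\Theta E\text{ has a model }\bE\text{ with }\bE_0\in\cP_0(\phi)\}.$$
Then $(\cP,Z)$ is a stability condition on $\mathcal D$ with respect to $v\circ\Theta_0$. If $\Theta E$ has a model $\bE$ with $\bE_0$ stable, then $E$ is stable.
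\end{theorem}

\begin{proof}
Apply Lemma \ref{semicont}(a) at $t_k$ for $k\gg0$. It shows that $\Hom(E,F)\neq0$ implies $\Hom_\cK(\Theta E,\Theta F)\neq0$. Applying it again at $0$, we get
\begin{equation}\label{special}
\Hom(E,F)\neq0\ \Longrightarrow\ \Hom(\bE_0,\bF_0)\neq0
\end{equation}
for all models $\bE$ of $\Theta E$ and $\bF$ of $\Theta F$. This gives axiom (a), and shows that $\bE_0\neq0$ when $E\neq0$. Axioms (c) and (d) then follow from Lemma \ref{semicont}(b).

We construct the HN filtration of $E\neq0$ by induction on the least value of $m(\bE_0)$ over the models of $\Theta E$. Apply Proposition \ref{langton} to a model attaining this value, and let $\phi$ be the phase of $\bA_0$. Take $t=t_k$ so small that the triangle is defined on a disc containing $t$, that $\bE'_t\cong\Theta_tE$, and that $\Hom(\bA_t,\bB_t[i])=0$ for $i=0,-1$. As $\Theta_t$ is an equivalence, there is a triangle $A\to E\to B$ with $\Theta_tA\cong\bA_t$ and $\Theta_tB\cong\bB_t$. Lemma \ref{semicont}(a) at $t$ gives
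$$\Hom_\cK(A',B'[i])=0\qquad\text{for }A'\in\{\bA,\Theta A\},\ B'\in\{\bB,\Theta B\},\ i=0,-1.$$
So the two triangles decomposing $\Theta E$ are isomorphic in $\cK$. Thus $A\in\cP(\phi)$, and $\bB$ is a model of $\Theta B$. By induction, $B$ is zero or has an HN filtration. Its phases are smaller than $\phi$, by \eqref{special} applied to the map from its first factor. This proves (b).

Finally, let $\bE_0$ be stable and let $0\neq F\subset E$ in $\cP(\phi)$. Choose a model $\bF$ with $\bF_0\in\cP_0(\phi)$. By \eqref{special} there is a surjection $\bF_0\to\bE_0$. Hence $m(F)\ge m(E)$, and $F=E$.
\end{proof}

\section{Twisted Jacobians}\label{sec:jac}

Let $Y$ be a projective manifold. Let $C\to Y$ be a family of stable curves with one marked point, smooth outside a simple normal crossing divisor. Let $p\colon M\to Y$ be the fine compactified Jacobian of degree zero sheaves that are quasi-stable with respect to the marked point \cite{Est01}. The group scheme $J=\Pic^0(C/Y)$ acts on $M$ by translations $t_a$, and $M$ contains its zero section $e$. We need the following properties.

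(1) The map $p$ is flat and projective with connected fibres. Locally it is a fibre product of a smooth map and of nodes $uv=y^m$, where $y^m$ is a monomial on $Y$ \cite{CKV15}. Hence $M$ has toroidal, and so rational, singularities. Its fibres are Du Bois.

(2) There is a Poincar\'e sheaf $\Pi$ on $M\times_YM$. It is maximal Cohen--Macaulay and flat over both factors, and it is the kernel of a Fourier--Mukai equivalence over $Y$ \cite[Theorem A]{MRV2}.

(3) The map $a\mapsto P_a=\Pi|_{a\times M}$ identifies $J$ with $\Pic^0(M/Y)$, the line bundles being trivialized along $e$ \cite[Theorem C]{MRV1}.

(4) There is a unique isomorphism $(t_a\times1)^*\Pi\cong\Pi\otimes\mathrm{pr}_2^*P_a$ compatible with the trivializations along $M\times_Ye$.

Statements (2) and (3) are proved in \cite{MRV1,MRV2} over semiuniversal deformations, and follow over $Y$ by base change. Statement (4) is the bilinearity of the Poincar\'e line bundle on $(J\times_YM)\cup(M\times_YJ)$, of which $\Pi$ is the direct image. A \emph{Jacobian fibration} is a fibre product over $Y$ of finitely many such families, all smooth outside one normal crossing divisor. Properties (1)--(4) hold for it as well.

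Put $\fg=R^1p_*\cO_M$, the Lie algebra of $J$. We identify $H^1(Y,\fg)$ with the space of classes in $H^2(M,\cO_M)$ that vanish on $e$ and vanish locally over $Y$.

\begin{definition}
Let $\eta\in H^1(Y,\fg)$ be represented by a cocycle $(a_{\alpha\beta})$ on an open cover $(Y_\alpha)$. The twisted Jacobian $q\colon M_\eta\to Y$ is obtained by gluing the spaces $p^{-1}(Y_\alpha)$ along the translations by $\exp(2\pi i\,a_{\alpha\beta})$.
\end{definition}

Let $\alpha_\eta=\exp(2\pi i\,\eta)\in H^2(M,\cO_M^*)$. By (4), the local copies of $\Pi$ glue to a twisted sheaf on $M_\eta\times_YM$. By (2), and with a suitable sign convention for twisted sheaves, it gives an equivalence
$$\Psi\colon D(M,\alpha_\eta)\longrightarrow D(M_\eta).$$
Over each $Y_\alpha$ this is the untwisted transform.

\begin{lemma}\label{moishezon}
If $\eta$ lies in the image of $H^2(M,\Q)$, then $M_\eta$ is Moishezon.
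\end{lemma}

\begin{proof}
The class $\alpha_\eta$ comes from $H^2(M,\mu_r)$ for some $r$. By Gabber's theorem \cite{dJ} there is a nonzero twisted vector bundle $F$ on $M$. Let $g$ be the relative dimension. On a smooth fibre, the first Chern class of $\Psi(F(k))$ is $-k^{g-1}$ times an ample class, plus terms of lower order in $k$. For $k\gg0$, its determinant is therefore anti-ample on the general fibre of a resolution of $M_\eta$. Since $Y$ is projective, this resolution has a big line bundle.
\end{proof}

\begin{prop}\label{reduction}
Let $X$ be as in Theorem \ref{main}. There are a finite group $G$, a compact K\"ahler manifold $W$ with a $G$-action, and morphisms
$$X\xleftarrow{\ \rho\ }W\xrightarrow{\ \pi\ }M_\eta$$
with the following properties. The map $\rho$ induces a bimeromorphic morphism $W/G\to X$. The group $G$ acts compatibly on $Y$, $M$ and $M_\eta$, and fixes $\eta$. The map $\pi$ is projective and equivariant.
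\end{prop}

\begin{proof}
Take a K\"ahler modification $X'$ of $X$ with a morphism $X'\to B$ with connected fibres, where $B$ is projective. Over a Zariski open set $B^\circ$ it is smooth with projective fibres. Let $F$ be one of them.

The image of $H^2(X',\Q)$ in $H^2(F,\Q)$ is a Hodge substructure, so it is preserved by the projection onto the N\'eron--Severi space. This projection does not change degrees on curves. By Kleiman's criterion, it sends a K\"ahler class to an ample real class. Hence some $\gamma\in H^2(X',\Z)$ is ample on $F$. It has type $(1,1)$ on all smooth fibres and polarizes their first cohomology. Their Albanese varieties therefore form an algebraic abelian scheme $A$ over $B^\circ$.

Over $\C(B)$, choose a smooth pointed curve $C$ of genus at least two with a map to $A^\vee$ whose image generates it. This gives a homomorphism $A\to\Pic^0(C)$ with finite kernel. After shrinking $B^\circ$, stable reduction gives a Galois alteration $Y\to B$ with group $G$ such that $Y$ is smooth and projective, $C$ extends to a stable family over $Y$, and the preimage $Y^\circ$ of $B^\circ$ has a simple normal crossing complement. We may assume that $C$ is smooth over $Y^\circ$. Let $W$ be an equivariant K\"ahler resolution of the main component of $X'\times_BY$. Let $W'$ be a K\"ahler resolution of $W\times_YC$. We choose them so that $f\colon W\to Y$ and $f'\colon W'\to Y$ are smooth over $Y^\circ$.

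The sheaves $R^if_*\cO$ and $R^if'_*\cO$ are locally free. They are the pieces $\Gr_F^0$ of the canonical extensions of the corresponding variations of Hodge structure. This is the dual form of \cite{Kol86,Tak95}; see also \cite[Theorem 2.15]{FF23}. The same description holds for $\fg$. So morphisms of variations over $Y^\circ$ extend to these sheaves. In particular, $R^1f'_*\cO=R^1f_*\cO\oplus\fg$.

Let $\nu\in H^2(W',\Z)$ be a class of type $(1,1)$ on the smooth fibres. Its $(0,2)$-part vanishes over Stein open sets $Y_\alpha$, because $R^2f'_*\cO$ is torsion free. Correcting a $\bar\partial$-operator on a smooth line bundle of class $\nu$, we obtain holomorphic line bundles $N_\alpha$ on $f'^{-1}(Y_\alpha)$ with
\begin{equation}\label{localbundles}
N_\alpha\cong N_\beta\otimes\exp(2\pi i\,b_{\alpha\beta})
\end{equation}
for a cocycle $b$ with values in $R^1f'_*\cO$.

By the theorem of the fixed part, we can choose $\nu$ to restrict to a multiple of the class in $H^1(F)\otimes H^1(C)$ of our homomorphism. Let $\eta$ be the class of the $\fg$-component of $b$. The rule $w\mapsto N_\alpha|_{w\times C}$ defines a map $f^{-1}(Y_\alpha)\dashrightarrow M$. It is meromorphic: locally on $W$, a meromorphic section of $N_\alpha$ expresses it through meromorphic maps to symmetric powers of $C/Y$ and Abel maps. By \eqref{localbundles}, these maps glue to $W\dashrightarrow M_\eta$. We replace $M_\eta$ by the fibre product of its conjugates under $G$, and resolve the indeterminacy. This gives an equivariant morphism $\pi\colon W\to M_\eta$, which is surjective on the first cohomology of general fibres.

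It remains to make $\pi$ projective. Translations act trivially on $\fg$, so $R^1q_*\cO=\fg$. Since polarizable variations are semisimple, $\pi^*\colon R^1q_*\cO\to R^1f_*\cO$ is a split surjection. Apply the construction of \eqref{localbundles} to $\gamma$ on $W$. It gives line bundles $L_\alpha$ with $L_\alpha\cong L_\beta\otimes\pi^*L_{\alpha\beta}$ for line bundles $L_{\alpha\beta}$ on $q^{-1}(Y_\alpha\cap Y_\beta)$. The spaces $\mathbb P(\pi_*L_\alpha^k)$ therefore glue. For $k\gg0$, the manifold $W$ maps bimeromorphically onto a subvariety of the result. After a projective modification of $\pi(W)$, the main component becomes a bundle of projective spaces, whose relative anticanonical bundle is relatively ample. Hence $W$ is bimeromorphic to a space that is projective over $M_\eta$. By Hironaka's Chow lemma, an equivariant projective modification of $W$ is smooth and projective over $M_\eta$. It is again K\"ahler.
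\end{proof}

\section{Weights and the regluing of sheaves}\label{sec:twist}

We keep the data of Proposition \ref{reduction}. First we choose the directions in which $\eta$ will move.

Put $H=\Gr_2^WH^2(M,\Q)$, a polarizable Hodge structure. As $M$ has rational singularities, we have $H^2(M,\cO)=I^{0,2}H^2(M)=H^{0,2}$. Let $\Gamma\subset H^{0,2}$ be the image of $H$. There is a smallest Hodge substructure $U\subset H$ with
$$\eta\in\Gamma+U^{0,2}.$$
Indeed, a rational class with $(0,2)$-part in $(U_1+U_2)^{0,2}$ is the sum of an element of $U_1+U_2$ and a Hodge class. So if $U_1$ and $U_2$ have the displayed property, then $U_1\cap U_2$ has it. The group $G$ acts trivially on $U$, because it fixes $\eta$. We put $S=U^{0,2}$.

For a subvariety $\Sigma\subset M$ with resolution $\tilde\Sigma$, let $K_\Sigma$ be the kernel of $H\to H^2(\tilde\Sigma,\Q)$. By semisimplicity, a class in $H^{0,2}$ restricts into the image of $H^2(\tilde\Sigma,\Q)$ if and only if it lies in $\Gamma+K_\Sigma^{0,2}$.

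\begin{definition}
A Zariski closed subset of $M$ is \emph{isotropic} if $U\subset K_\Sigma$ for each of its components $\Sigma$. A point $s\in S$ is \emph{rational} if $\eta+s\in\Gamma$. It is \emph{generic} if every subvariety $\Sigma$ with $\eta+s\in\Gamma+K_\Sigma^{0,2}$ is isotropic.
\end{definition}

By the choice of $U$, the point $0$ is generic. In particular, the section $e$ and the fibres of $p$ are isotropic, since $\eta$ vanishes on them.

\begin{lemma}\label{generic}
Rational points are dense in $S$. If $s_0$ is rational, then $(1-t)s_0$ is generic for all but countably many $t\in\C$.
\end{lemma}

\begin{proof}
The first claim holds because $U_\R\to S$ is onto. For the second, note that $\eta+(1-t)s_0$ lies in $\Gamma+K_\Sigma^{0,2}$ exactly when $ts_0$ does. If $s_0\in K_\Sigma^{0,2}$, then $\eta\in\Gamma+K_\Sigma^{0,2}$ and $\Sigma$ is isotropic. Otherwise the condition holds for only countably many $t$. There are only countably many subspaces $K_\Sigma$.
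\end{proof}

By a mixed Hodge sheaf on $Y$ we mean an object in the heart of the t-structure on $D^b\mathrm{MHM}(Y)$ that lifts the standard t-structure on constructible complexes \cite[4.6]{Sai90}. If the stalks of such a sheaf $Q$ have weights at most $0$, then $H^i(Y,Q)$ has weights at most $i$, since $Y$ is proper \cite[4.5, 4.6]{Sai90}.

For an isotropic $\Sigma\supset e$ with complement $j\colon M\setminus\Sigma\to M$, put $\Lambda_\Sigma=R^1p_*j_!\Q$. This is a mixed Hodge sheaf. Its stalks $H^1(M_y,\Sigma_y)$ have types $(0,0)$, $(1,0)$ and $(0,1)$.

\begin{definition}
An \emph{admissible sheaf} is a mixed Hodge subsheaf $\Lambda\subset\Lambda_\Sigma$, for some $\Sigma$ as above, such that all stalks of $\Lambda_\Sigma/\Lambda$ have type $(0,0)$. A \emph{refinement} of $\Lambda$ is an admissible $\Lambda'\subset\Lambda_{\Sigma'}$, with $\Sigma'\supset\Sigma$, that maps into $\Lambda$.
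\end{definition}

Any two admissible sheaves have a common refinement, obtained by intersecting their preimages. We write $\Lambda_\Z$ for the sheaf of integral sections and $\Lambda_\C$ for the complexification.

\begin{lemma}\label{lift}
Let $\Lambda$ be admissible. Every $s\in S$ is the image of a unique class in $I^{0,2}H^1(Y,\Lambda)$. In particular, $S\subset H^1(Y,\fg)$.
\end{lemma}

\begin{proof}
For a proper algebraic set, $H^1$ has weights at most one, and $\Gr_2^WH^2$ injects into the cohomology of a resolution. Since $\Sigma$ is isotropic, $s$ vanishes in $H^2(\Sigma,\C)$. It therefore lifts uniquely to $I^{0,2}H^2(M,\Sigma)$. In the same way, $I^{0,2}H^2(M_y,\Sigma_y)$ injects into $H^2(M_y,\C)$, where $s$ vanishes. So the lift vanishes on all fibres. As $p_*j_!\Q=0$, the Leray spectral sequence places it in $I^{0,2}H^1(Y,\Lambda_\Sigma)$. Finally, $H^0$ and $H^1$ of $\Lambda_\Sigma/\Lambda$ have weights at most one. Hence $I^{0,2}H^1(Y,\Lambda)=I^{0,2}H^1(Y,\Lambda_\Sigma)$.
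\end{proof}

The lemma defines compatible classes $\xi_\Lambda\in H^1(Y,\Lambda_\C\otimes S^\vee)$. We need compatible torsors representing them. Consider the space of $1$-cocycles in the Godement complex of $\Lambda_\C\otimes S^\vee$. It is an extension of the finite dimensional space $H^1$ by the product of all stalks modulo $H^0$, so it is linearly compact. The cocycles representing $\xi_\Lambda$ form a nonempty closed affine subspace. The inverse limit of these subspaces over all $\Lambda$ is therefore nonempty. We average an element over $G$, and fix the resulting system of torsors $\mathcal T_\Lambda$.

Through $\Lambda_\C\to\fg\to J$, a local section $a$ of $\Lambda_\C$ acts on $M_{\eta+s}$ by a translation, which we again denote by $t_a$. An element of $F^1\Lambda_y$ acts trivially on the fibre over $y$, because $M_y$ is Du Bois.

\begin{definition}\label{lsheaf}
A \emph{$\Lambda$-sheaf} is a coherent sheaf $E$ on $M_{\eta+s}$ with isomorphisms $t_a^*E\cong E$, for all local sections $a$ of $\Lambda_\C$, such that:
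\begin{enumerate}
\item[(a)] they are compatible with sums and restrictions, depend holomorphically on $a$, and are the identity for $a\in\Lambda_\Z$;
\item[(b)] for every $y\in Y$, the elements of $F^1\Lambda_y$ act unipotently on $E/\mathfrak m_yE$.
\end{enumerate}
\end{definition}

The action is $\cO_Y$-linear, so (b) also holds on $E/\mathfrak m_y^kE$ for all $k$. Condition (b) passes to tensor products, extensions and quotients. By the Artin--Rees lemma it also passes to invariant subsheaves.

\begin{prop}\label{exists}
If $s$ is generic, every coherent sheaf $E$ on $M_{\eta+s}$ is a $\Lambda$-sheaf for some admissible $\Lambda$.
\end{prop}

\begin{proof}
Write $E=\Psi(F)$. The resolution of any component of the support of $F$ carries a twisted coherent sheaf of positive rank. Its determinant shows that $\alpha_{\eta+s}$ is torsion there. As $s$ is generic, the union $\Sigma$ of $e$ and the support of $F$ is isotropic. We take $\Lambda=\Lambda_\Sigma$.

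For a local section $a$ of $\Lambda_\C$, the class $\exp(2\pi i\,a)$ is a local system of rank one with a trivialization along $\Sigma$. Such a pair has no automorphisms, and its holomorphic line bundle is $P_a$. The complex $F$ is quasi-isomorphic to its sheaf-theoretic restriction to $\Sigma$, extended by zero. So the trivialization gives an isomorphism $F\otimes P_a\cong F$. With property (4) we obtain
$$t_a^*E\cong\Psi(F\otimes P_a)\cong E.$$
By the uniqueness in (4), these isomorphisms are compatible with sums and with the gluing of $M_{\eta+s}$. The construction can be made with $a$ depending on holomorphic parameters, and it is trivial for integral $a$. This proves (a).

Let $a\in F^1\Lambda_y$. Then $P_a|_{M_y}$ has a holomorphic trivialization, normalized at $e$. Near $\Sigma_y$ it differs from the flat trivialization by a holomorphic unit $h$. For $x\in\Sigma_y$ the pair $(M_y,\{e,x\})$ is Du Bois, so $a$ maps to zero in $H^1(M_y,\cI_{\{e,x\}})$. This says that $h(x)=1$. Thus $h-1$ acts nilpotently on the derived restriction of $F$ to $M_y$. Applying the transform on the fibre, we see that $a$ acts unipotently on the derived restriction of $E$. Taking $H^0$ gives (b).
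\end{proof}

\begin{prop}\label{rigid}
Let $E$ and $E'$ be $\Lambda$-sheaves. Then some refinement of $\Lambda$ acts trivially on $\mathcal H=q_*\sHom(E,E')$.
\end{prop}

\begin{proof}
The sheaf $\mathcal H$ is coherent on $Y$. Near a point $y$, the integral elements of $\Lambda_y$ generate commuting holomorphic $\cO_Y$-linear actions of $\C^*$. So near $y$ the sheaf $\mathcal H$ is a finite sum of weight sheaves, whose weights are linear forms $\Lambda_y\to\Q$.

Each weight vanishes on $F^1\Lambda_y$. Indeed, a nonzero germ of a morphism is nonzero modulo some $\mathfrak m_y^k$, and there $F^1\Lambda_y$ acts unipotently. Hence each weight is a morphism of mixed Hodge structures $\Lambda_y\to\Q(0)$.

Let $Y_1,\dots,Y_r$ be the associated subvarieties of $\mathcal H$. Choose smooth dense Zariski open subsets $Y_k^\circ\subset Y_k$ on which $\Lambda$ is an admissible variation and $\mathcal H|_{Y_k}$ is locally free. The set of weights is locally constant on $Y_k^\circ$. The quotient $Q_k$ of $\Lambda|_{Y_k^\circ}$ by the common kernel of the weights is thus a variation of type $(0,0)$. It has finite monodromy, so its direct image under $\iota_k\colon Y_k^\circ\to Y$ has stalks of type $(0,0)$. Therefore
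$$\Lambda'=\ker\Big(\Lambda\to\bigoplus_k\iota_{k*}Q_k\Big)$$
is admissible.

Let $a$ be a local section of $\Lambda'_\C$. It acts trivially on the stalks of $\mathcal H$ at all points of the $Y_k^\circ$. The image of its action minus the identity is a coherent subsheaf of $\mathcal H$ that vanishes at those points. The support of a nonzero local subsheaf contains a branch of some $Y_k$, so this image is zero.
\end{proof}

So every morphism becomes equivariant after a refinement. Applied to the identity map, this shows that two structures on the same sheaf agree after a refinement.

We can now reglue. Trivializing $\mathcal T_\Lambda$ on an open cover gives a cocycle $\lambda_{\alpha\beta}(s)$ with values in $\Lambda_\C$, linear in $s$. We glue the spaces $q^{-1}(Y_\alpha)\times S$ along the translations by $\lambda_{\alpha\beta}(s)$. The result is a family $\mathcal M\to S$ with fibres $M_{\eta+s}$. The same cocycle glues the pullbacks of a $\Lambda$-sheaf $E$ on $M_\eta$ to a sheaf on $\mathcal M$. The torsors are compatible, so neither construction changes under refinement. By Propositions \ref{exists} and \ref{rigid}, we obtain an exact tensor functor
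$$\Coh(M_\eta)\longrightarrow\Coh(\mathcal M),$$
which commutes with $G$. Its restriction to a generic $s$ is an equivalence. The inverse is given by gluing with $-\lambda_{\alpha\beta}(s)$.

\begin{corollary}\label{projective}
Let $\pi\colon V\to M_\eta$ be a projective morphism.
\begin{enumerate}
\item[(a)] Given a finite diagram of coherent sheaves on $V$, some admissible $\Lambda$ acts on $V$ and on the diagram.
\item[(b)] Regluing gives a family $\mathcal V\to S$, which is a product locally over $Y$, and an exact functor $\Theta_V\colon\Coh(V)\to\Coh(\mathcal V)$. Its restriction $\Coh(V)\to\Coh(V_s)$ is an equivalence for generic $s$.
\item[(c)] After a refinement, $\Lambda$ acts trivially on the direct image on $Y$ of the relative tangent sheaf $T_{V/Y}$.
\end{enumerate}
The same statements hold starting from any generic point of $S$ in place of $0$.
\end{corollary}

\begin{proof}
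Write $V=\Proj\mathcal R$ for a finitely presented graded algebra $\mathcal R$ on $M_\eta$, generated in degree one. The category $\Coh(V)$ consists of the finitely presented graded $\mathcal R$-modules, modulo those that vanish in large degrees. The algebra, its modules and their morphisms are described by finitely many coherent sheaves on $M_\eta$ and maps between their tensor products. This gives (a) and (b).

For (c), consider the natural action on $\Omega_{V/Y}$. This sheaf is built equivariantly from subquotients of $\pi^*\Omega_{M_\eta/Y}$ and $\pi^*\mathcal R_1(-1)$. The natural action makes $\Omega_{M_\eta/Y}$ a $\Lambda$-sheaf, since $F^1\Lambda_y$ acts trivially on the fibre. Hence $\pi_*\Omega_{V/Y}(k)$ is a $\Lambda$-sheaf for $k\gg0$. The direct image of $T_{V/Y}$ embeds in $q_*\sHom(\pi_*\Omega_{V/Y}(k),\mathcal R_k)$, and Proposition \ref{rigid} applies.
\end{proof}

\section{Complexes of coherent sheaves}\label{sec:yoneda}

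On a non-algebraic manifold, the functor $D^b(\Coh)\to D$ need not be an equivalence. In this section we show that it is one in our situation, so that Corollary \ref{projective} extends to derived categories.

The family $\mathcal W\to S$ of Corollary \ref{projective} is smooth. Its fibres near $0$ are K\"ahler. For a rational point $s_0$ near $0$, the fibre $W_{s_0}$ is also Moishezon by Lemma \ref{moishezon}, and hence projective. We fix such an $s_0$ and a generic $s$. We write $V\mapsto V^\flat$ and $E\mapsto E^\flat$ for regluing from $s$ to $s_0$. It changes nothing locally over $Y$.

Let $V\subset W_s$ be a subvariety and $D\subsetneq V$ a closed analytic subset. For an ind-coherent sheaf $E$ supported on $V$, put
$$E(*D)=\varinjlim_k\sHom(\cI_D^k,E).$$
We call $E$ \emph{meromorphic} if $E=E(*D)$ for every $D$. A meromorphic sheaf that vanishes generically on $V$ is zero. We call $D$ \emph{good} if the complement of $D$ in $\Spec\cO_{V,x}$ is affine for all $x\in V$. In that case $E\mapsto E(*D)$ is exact and agrees with its derived functor.

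\begin{lemma}\label{affine}
\textup{(a)} Every closed analytic subset $D_0\subsetneq V$ is contained in a good one.

\textup{(b)} Let $E$ be a meromorphic ind-coherent $\cO_V$-module with $H^1(V,E)=0$. Then $H^i(V,E)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
We may assume that $D_0$ contains the non-normal locus, and replace $V$ by its normalization. For (a) this is allowed by Chevalley's theorem on affine schemes. For (b) it is allowed because $E$ is a direct image from the normalization. Let $V\to Y'$ be the Stein factorization of $V\to Y$, and put $k=\C(Y')$. The variety $V^\flat$ is projective, and its generic fibre $V_k$ over $Y'$ is normal and geometrically integral.

Let $A$ be the identity component of the centre of $\Aut^0(V_k,D_0^\flat)$. By Corollary \ref{projective}(c), a sufficiently fine $\Lambda$ acts on the general fibre through $A$. By Brion's theorem \cite{Brn17}, a normal projective variety with an action of a connected group embeds equivariantly in the projectivization of a linearized vector bundle over an abelian variety that is a quotient of the group. So we have an equivariant morphism $V_k\to T=A/A'$ to an abelian variety, with a linearized relatively ample bundle.

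Over $\bar k$, the commutative group $A'$ has an eigenvector among the nonzero sections of a power of this bundle, on the fibre over the origin, that vanish on $D_0^\flat$. The translates of its non-vanishing locus form an $A$-invariant open subset of $V_{\bar k}$, which is affine over $T$. Intersecting its Galois conjugates, we find an invariant dense open set $V^\circ\subset V_k$ that is affine over $T$ and disjoint from $D_0^\flat$. The inclusion $V^\circ\to V_k$ is then affine. We spread this out over an affine open subset of $Y'$. The complement of the resulting open set in $V^\flat$ is $\Lambda$-invariant. It therefore reglues to a closed subset $D\supset D_0$ of $V$, and $D$ is good. This proves (a).

For (b), note that $\Lambda_\Z$ acts trivially. So over a dense open subset of $Y'$, the action on $T$ is given by a map of local systems $\Lambda\to H_1(T,\Q)$. The smallest subvariation of Hodge structure containing its image defines an abelian subvariety $T'\subset T$. We choose $\Lambda$ so that $T'$ is minimal. Then every refinement of $\Lambda$ has Zariski dense image in the very general fibre of $T'$. Let $K$ be the function field of the image of $V_k$ in $T/T'$. Let $T_K$ be the fibre of $T$ over this point; it is a torsor under $T'$.

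Since $E$ is meromorphic, $H^i(V,E)$ is the generic stalk of the $i$-th direct image of $E$ on $Y'$. The same holds for $E^\flat$. Whether a map of coherent sheaves induces zero on a direct image can be tested locally on $Y$. Hence $H^i(V,E)=0$ if and only if $H^i(V^\flat,E^\flat)=0$.

Preimages of closed subsets of $T/T'$ are $\Lambda$-invariant. So $E^\flat$ is the direct image of its restriction to the fibre of $V^\circ$ over $K$. That fibre is affine over $T_K$. Therefore
$$H^i(V^\flat,E^\flat)=H^i(T_K,\mathcal E),$$
where $\mathcal E$ is the underived direct image of $E^\flat$. It is the union of the direct images of the $F^\flat$, for coherent $F\subset E$. On a very general fibre, each of these is invariant under a Zariski dense group of translations. Each is thus a homogeneous vector bundle.

Over $\bar K$, the Fourier--Mukai transform \cite{Muk81} turns $\mathcal E$ into a union $\mathcal E'$ of sheaves of finite length on the dual abelian variety, with $H^i(\mathcal E)=\Ext^i(\cO_0,\mathcal E')$. If $\Ext^1(\cO_0,\mathcal E')=0$, then the part of $\mathcal E'$ supported at $0$ is an injective module. All the higher groups then vanish.
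\end{proof}

\begin{prop}\label{yoneda}
For generic $s$, the functor $D^b(\Coh W_s)\to D(W_s)$ is an equivalence. The same holds for the $G$-equivariant categories.
\end{prop}

\begin{proof}
The category of ind-coherent sheaves on $W_s$ is locally Noetherian. For coherent $F$, we extend the functors $\Ext^i(F,-)$ and $\sExt^i(F,-)$, computed in all $\cO$-modules, to this category by direct limits. It suffices to prove that $\Ext^i(F,I)=0$ for $i>0$ and every indecomposable injective object $I$. Indeed, these functors are then effaceable on coherent sheaves, so they agree with the Yoneda groups. Taking invariants gives the equivariant statement. The case $i=1$ is automatic, since an extension of coherent sheaves is coherent.

The object $I$ is the injective hull of a torsion free sheaf on some subvariety $V$. By the Artin--Rees lemma it is supported on $V$. It has no nonzero subsheaf with smaller support. The injection $I\to I(*D)$ splits and has cokernel supported on $D$, so it is an isomorphism. Thus $I$ is meromorphic. By Lemma \ref{affine}(a), all the sheaves $\sExt^j(F,I)$ are meromorphic too.

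First let $F$ be an $\cO_V$-module. The group $H^1(V,\sHom(F,I))$ injects into $\Ext^1(F,I)=0$. By Lemma \ref{affine}(b),
\begin{equation}\label{acyclic}
H^i(V,\sHom(F,I))=0\qquad\text{for }i>0.
\end{equation}
The exact sequence
$$\Ext^1(F,I)\to H^0(\sExt^1(F,I))\to H^2(\sHom(F,I))$$
now gives $H^0(\sExt^1(F,I))=0$. Put $N=\sExt^1(\cO_V,I)$. Since $F$ is generically locally free on $V$, the meromorphic sheaves $\sExt^1(F,I)$ and $\sHom(F,N)$ coincide. Taking for $F$ the coherent subsheaves of $N$, we conclude that $N=0$.

Let $x$ be a smooth point of $V$, and let $\mathfrak p\subset\cO_{W_s,x}$ be the ideal of $V$. The module $(I_x)_\mathfrak p$ is $\mathfrak p$-power torsion, and $\Ext^1$ from the residue field into it vanishes. So it is an injective module. Hence, for every coherent $F$ on $W_s$ and $j>0$, the sheaf $\sExt^j(F,I)$ vanishes generically on $V$, and is therefore zero. It follows that $\Ext^i(F,I)=H^i(\sHom(F,I))$, and that $\sHom(-,I)$ is exact. Finally,
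$$\sHom(F,I)=\varinjlim_k\sHom(F/\cI_V^kF,I)$$
is a limit of iterated extensions of sheaves as in \eqref{acyclic}. So it has no higher cohomology.
\end{proof}

\section{Existence of stability conditions}\label{sec:exist}

It remains to descend from $W$ to $X$.

\begin{proof}[Proof of Theorem \ref{comparison}]
The group $G$ acts on $\mathcal W\to S$, and $\mathcal W/G$ is a flat deformation of $W/G$. The space $W/G$ has rational singularities, so the derived direct image of its structure sheaf on $X$ is $\cO_X$. By \cite[Proposition 11.4]{KM92}, every deformation of $W/G$ therefore induces one of $X$. Over a ball around $0\in S$, we obtain a deformation $\cX$ of $X$ and a morphism $\boldsymbol\rho\colon\mathcal W\to\cX$ extending $\rho$. We shrink the ball so that all $W_s$ and $X_s$ are K\"ahler manifolds and all maps $W_s/G\to X_s$ are bimeromorphic.

Choose a rational point $s_0$ so small that $(1-t)s_0$ lies in the ball for $|t|<2$. We pull everything back to this disc, and from now on we index the fibres by $t$. Then $X_1=X$. The fibre $X_0$ is K\"ahler and Moishezon, hence projective. Call $t$ generic if $(1-t)s_0$ is generic. By Lemma \ref{generic}, this holds for $t=1$ and for all $t$ outside a countable set.

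Corollary \ref{projective} and Proposition \ref{yoneda} give an exact functor $\Theta_W\colon D_G(W)\to D_G(\mathcal W)$ of equivariant derived categories. Its restriction $\Theta_{W,t}$ is an equivalence for generic $t$. We define
$$\Theta(E)=(\boldsymbol\rho_*\Theta_W\rho^*E)^G.$$
The functor $\rho_t^*\colon D(X_t)\to D_G(W_t)$ is fully faithful, with right adjoint $(\rho_{t*})^G$. Its image $\mathcal A_t$ is the left orthogonal of the kernel $\mathcal N_t$ of this adjoint. In particular, $\Theta_1$ is the identity. To prove (b), we must show that $\Theta_{W,t}$ maps $\mathcal A_1$ onto $\mathcal A_t$ for generic $t$.

For a fixed $E\in D_G(W)$, each of the conditions $\Theta_{W,t}E\in\mathcal A_t$ and $\Theta_{W,t}E\in\mathcal N_t$ says that a certain complex on $\mathcal W$ or $\cX$ vanishes on the fibre over $t$. So each holds either for no $t$, or for all $t$ outside a discrete set. Suppose that $\Theta_{W,t}E\in\mathcal A_t$ for one generic $t$, and let $t'$ be another generic value. Every object of $\mathcal N_{t'}$ has the form $\Theta_{W,t'}N$. Choose a generic $t''$ with $\Theta_{W,t''}E\in\mathcal A_{t''}$ and $\Theta_{W,t''}N\in\mathcal N_{t''}$. Then
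$$\Hom(\Theta_{W,t'}E,\Theta_{W,t'}N)=\Hom(E,N)=\Hom(\Theta_{W,t''}E,\Theta_{W,t''}N)=0.$$
Hence $\Theta_{W,t'}E\in\mathcal A_{t'}$. Taking first $t=1$ and then $t'=1$ proves (b).

The last assertion of the theorem follows from Theorem \ref{transport}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{Li26} and \cite[Theorem 1.1]{LLL26}, the projective manifold $X_0$ has a stability condition for which all skyscraper sheaves are stable of the same phase. Its lattice is a quotient of the numerical Grothendieck group. Theorem \ref{transport} gives a stability condition on $D(X)$, with the support property for $v\circ\Theta_0$. The Chern character of $\Theta_0E$ is the parallel transport of the Chern character of $E$, so the latter determines $v(\Theta_0E)$.

Let $x\in X$, and choose $w\in W$ above it. Let $\cO_{Gw}$ be the structure sheaf of its orbit. The cone of $\rho^*\cO_x\to\cO_{Gw}$ lies in $\mathcal N_1$. Its image under $\Theta_{W,t}$ therefore lies in $\mathcal N_t$ for all small $t\neq0$. So $(\boldsymbol\rho_*\Theta_W\cO_{Gw})^G$ is a model of $\Theta\cO_x$. Since regluing changes nothing locally over $Y$, the sheaf $\Theta_W\cO_{Gw}$ is the structure sheaf of the orbit of a section of $\mathcal W\to\Delta$. Our model is thus the structure sheaf of a section of $\cX\to\Delta$, and it restricts to a skyscraper sheaf on $X_0$. By Theorem \ref{transport}, the sheaf $\cO_x$ is stable, and its phase does not depend on $x$.
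\end{proof}

\begin{remark}
By \cite{Che26}, the stability condition on $X_0$ can be chosen to satisfy the support property for the whole numerical Grothendieck group of $X_0$. The induced stability condition on $X$ then satisfies it for the same lattice.
\end{remark}

\end{document}
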